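\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{tw}{Theorem}[section]
\newtheorem{prop}[tw]{Proposition}
\newtheorem{lem}[tw]{Lemma}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[tw]{Example}

\newcommand{\gen}[1]{\langle #1 \rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Pseudo-Anosov products of two Dehn twists]
{Pseudo-Anosov products of two Dehn twists on a nonorientable surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stukow proved that the Dehn twists about two generic two-sided circles $a,b$ on a nonorientable surface generate a free group whenever $I(a,b)\geq 2$. We strengthen this theorem by determining which elements of the group are pseudo-Anosov on the subsurface filled by $a$ and $b$. Up to symmetry, every other element is conjugate into one of three explicit subgroups. In contrast with the orientable case, each of the three occurs for arbitrarily large $I(a,b)$.
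\end{abstract}

\maketitle

\section{Introduction}
Let $N$ be a compact nonorientable surface, possibly with boundary and punctures, and let $\mathcal M(N)$ be its mapping class group. A two-sided circle $a$ with an oriented regular neighborhood determines a Dehn twist $t_a\in\mathcal M(N)$. We write $I(a,b)$ for the geometric intersection number.

On an orientable surface, twists about circles with $I(a,b)\geq2$ generate a free group \cite{Ishida}, and the Nielsen--Thurston type of every element of this group is known.

\begin{tw}[Thurston \cite{Thurston}, Hamidi-Tehrani \cite{HT}]\label{tw:or}
Suppose that circles $a,b$ with $I(a,b)\geq 2$ fill an oriented surface, and let $t_a,t_b$ be right twists. Then an element of $\gen{t_a,t_b}$ is pseudo-Anosov unless it is conjugate to a power of $t_a$, of $t_b$ or, when $I(a,b)=2$, of $t_at_b$.
\end{tw}

Stukow \cite[Theorem 13.2]{Stukow} proved that $\gen{t_a,t_b}$ is also free on a nonorientable surface. Much less is known about its elements. Thurston's proof requires the directions of the two twists to be compatible at all points of $a\cap b$, which is impossible if a neighborhood of $a\cup b$ is nonorientable. The same obstacle rules out Penner's construction \cite{Penner}; see \cite{Strenner}. Erlandsson, Gendulphe, Pasquinelli and Souto \cite[Section 2]{EGPS} note that if $a,b$ fill, then $t_a^kt_b^k$ is pseudo-Anosov for all large $k$.

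Our aim is to prove the full nonorientable counterpart of Theorem \ref{tw:or}. Let $(X,Y)$ stand for any of the pairs $(t_a^{\pm1},t_b^{\pm1})$, $(t_b^{\pm1},t_a^{\pm1})$, with independent signs, and put
\begin{equation}\label{eq:H}
H_1=\gen{Y,\,X^{-1}YX},\quad H_2=\gen{X^{-1}YX,\,Y^{-1}XY},\quad H_3=\gen{Y^{-1}X}.
\end{equation}
We show in Theorem \ref{tw:main} that if $I(a,b)\geq2$, then \emph{every word in $t_a,t_b$ which is not conjugate into one of these subgroups is pseudo-Anosov on the subsurface filled by $a$ and $b$}. The same theorem says exactly which of the remaining words are pseudo-Anosov for a given pair $a,b$. In particular, $t_a^kt_b^l$ is pseudo-Anosov as soon as $|kl|\geq 2$, and this bound is sharp. Stukow's theorem is not used in the proof and follows as a corollary.

Two of our tools come from \cite{StukowTwist,Stukow}. One-sided bands are the classes of joinable segments studied there, and our invariant $J$ extends the one used in \cite[Section 12]{Stukow} for $I(a,b)=2$. The idea of excluding periodic circles by means of intersection numbers is that of \cite{HT}.

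Section \ref{sec:pre} fixes the notation. In Section \ref{sec:ex} we show that each of $H_1,H_2,H_3$ can consist of reducible elements, however large $I(a,b)$ is. Section \ref{sec:bands} deals with bands, and Section \ref{sec:ineq} contains the two inequalities on which the proof rests. We apply them to periodic circles in Sections \ref{sec:per}--\ref{sec:3}, treat the case $I(a,b)=2$ in Section \ref{sec:2}, and assemble the main theorem in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:pre}
A \emph{circle} is an unoriented simple closed curve, usually considered up to isotopy. It is \emph{generic} if it does not bound a disk with at most one puncture or an unpunctured M\"obius strip. Thus one-sided circles are generic.

Throughout, $a$ and $b$ are generic two-sided circles in $N$ with
\[n=|a\cap b|=I(a,b)\geq 2.\]
Let $N_a$, $N_b$ and $N_{a\cup b}=N_a\cup N_b$ be regular neighborhoods. Add to $N_{a\cup b}$ all components of its complement which are unpunctured disks, and let $F$ be the interior of the result. This is the \emph{subsurface filled by} $a$ and $b$. We regard its ends as punctures. If $F$ is orientable, then Theorem \ref{tw:or} applies, so \emph{we assume from now on that $F$ is nonorientable}.

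The circles $a,b$ are generic and in minimal position in $F$. No such pair exists in the projective plane, the M\"obius strip or the Klein bottle, so $\chi(F)<0$. By the Nielsen--Thurston classification \cite{Thurston,Wu}, a mapping class of $F$ is pseudo-Anosov if and only if none of its positive powers fixes a generic circle. A pseudo-Anosov class lifts to a pseudo-Anosov class of the orientation double cover.

The components of $F\setminus(a\cup b)$ are called \emph{faces}. Each is a disk or a once-punctured disk. A face with $2k$ corners has $k$ sides on $a$ and $k$ sides on $b$, counted with multiplicity. The words \emph{square}, \emph{hexagon} and \emph{decagon} always refer to unpunctured faces. By the bigon criterion \cite{Epstein}, a disk face has at least four corners.

Give $F$ a complete hyperbolic metric of finite area in which $a$ and $b$ are geodesics. Other generic circles are also represented by geodesics. The lifts of $a$ and $b$ to the universal cover are \emph{$a$-lines} and \emph{$b$-lines}. They form a connected graph, whose edges are \emph{$a$-edges} and \emph{$b$-edges}. A \emph{region} is the closure of a component of the complement of the $a$-lines. Each vertex on the boundary of a region $P$ lies on exactly one $b$-edge contained in $P$, and this edge separates $P$.

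A \emph{word} is an element of the abstract free group on $t_a,t_b$, and conjugacy of words is meant in that group. All definitions and lemmas below have a symmetric version, with $a$ and $b$ exchanged.

\section{Unexpected reducible elements}\label{sec:ex}
Let $\Sigma$ be a closed orientable surface of positive genus. Let $\sigma,\tau$ be embedded arcs in $\Sigma$ which share $\varepsilon\in\{0,1,2\}$ endpoints and otherwise meet in $j\geq1$ transverse crossings. Assume that all components of $\Sigma\setminus(\sigma\cup\tau)$ are disks, and that each one with only two corners is adjacent to an unshared endpoint. Pairs with arbitrarily large $j$ are obtained by applying to $\tau$ a high power of a pseudo-Anosov map of $\Sigma$ punctured at the endpoints, and passing to minimal position.

Replace each endpoint by a crosscap to get a closed surface $N$. Let $a$ be the circle which runs along both sides of $\sigma$ and passes once through the crosscap at each end. Define $b$ in the same way from $\tau$. At a shared endpoint the strands of $a$ and $b$ must alternate around the crosscap, which costs one more crossing. Both circles are two-sided and nonseparating, and $|a\cap b|=4j+\varepsilon$.

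Away from their ends, the thin strips around $\sigma$ and $\tau$ are cut into squares. At an unshared endpoint, the end of the strip is joined through the crosscap to the surrounding disk and adds two corners to it. At a shared endpoint, the ends of the two strips are joined into a hexagon, and the adjacent disks keep their corners. So all components of $N\setminus(a\cup b)$ are disks, and none is a bigon. Hence $F=N$ and $I(a,b)=4j+\varepsilon$.

A neighborhood of $\sigma$ has become a one-holed Klein bottle. In it, one of the twists $X=t_a^{\pm1}$ carries the core of the first crosscap to the core of the second. The same holds for $\tau$ and some $Y=t_b^{\pm1}$.

\begin{ex}\label{ex:1}
Let $\varepsilon=0$, and let $c$ be the core at an end of $\sigma$. Then $c$ and $X(c)$ are disjoint from $b$, so $H_1$ fixes $c$.
\end{ex}

\begin{ex}\label{ex:2}
Let $\varepsilon=1$, and let $c$ be the core at the shared end. Then $X(c)$ is disjoint from $b$ and $Y(c)$ is disjoint from $a$, so $H_2$ fixes $c$.
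\end{ex}

\begin{ex}\label{ex:3}
Let $\varepsilon=2$, and let $c$ be one of the two cores. Then $X(c)=Y(c)$, so $H_3$ fixes $c$.
\end{ex}

\section{Bands of segments}\label{sec:bands}
Let $c$ be a generic circle and $m=I(c,a)$. If $m>0$, then $a$ cuts $c$ into $m$ \emph{segments}. A segment is \emph{returning} if both its ends are on the same side of $a$, and \emph{passing} otherwise. It is \emph{one-sided} if together with an arc of $a$ it forms an orientation-reversing loop, and \emph{two-sided} otherwise.

Two segments, possibly of different circles, are \emph{parallel} if they have lifts joining the same two $a$-lines. A \emph{band} of $c$ is a class of parallel segments of $c$, and its \emph{width} is the number of segments in it. No nontrivial deck transformation preserves a pair of $a$-lines. Hence a band of width $r$ is represented by exactly $r$ lifts of $c$ joining such a pair, and these lifts are consecutive along both lines.

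Consecutive segments of a band of $b$ are separated by squares. The faces along the two \emph{outer sides} of the band are not squares. Conversely, every $b$-side of a face other than a square is an outer side of a band.

\begin{lem}\label{lem:parity}
The number of one-sided segments of $b$ is even and positive. Among the $b$-sides of any face, an even number are one-sided and an even number are passing.
\end{lem}

\begin{proof}
Since $N_a$ is orientable, a loop in $a\cup b$ reverses orientation exactly when it traverses an odd number of one-sided segments of $b$. Some loop does, but $b$ and the boundaries of faces do not. Finally, the boundary of a face moves from one side of $a$ to the other exactly along passing segments.
\end{proof}

The next lemma is a variant of observations in \cite[Sections 4 and 9]{Stukow}. We need it for all generic circles, not only for $b$.

\begin{lem}\label{lem:width}
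Let $c$ be a generic circle and $m=I(c,a)$.
\begin{enumerate}
\item If $m\geq 2$, then the segments of a one-sided band of $c$ have pairwise distinct endpoints. In particular, its width is at most $m/2$.
\item If $m\geq3$, then two one-sided bands cannot contain all segments of $c$.
\end{enumerate}
\end{lem}

\begin{proof}
Identify $a\cap c$ with $\mathbb Z/m$. A one-sided band joins an interval $U$ to an interval $V$. It does so by a translation if it is returning, and by a reflection $\rho$ of $\mathbb Z/m$ if it is passing. In the first case $U\cap V=\emptyset$. In the second case, if $x\in U\cap V$, then $\rho(x)\in U\cap V$, and $c$ closes up after visiting $x$ and $\rho(x)$. Then $m=2$, and the rectangle between the two segments closes up to a M\"obius strip bounded by $c$. This is impossible, which proves (1).

If two one-sided bands contain all segments, then both have width $m/2$. Either both are returning, on opposite sides of $a$, and are given by $x\mapsto x+m/2$, or both are passing and are given by the same reflection. In each case $c$ closes up after two segments.
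\end{proof}

For a segment $s$ of any circle, let $\omega(s)$ be the number of segments of $b$ parallel to $s$ if $s$ is one-sided, and let $\omega(s)=0$ if $s$ is two-sided. Let $\omega_1\geq\omega_2$ be the two largest widths of one-sided bands of $b$, with $\omega_2=0$ if there is only one such band. Put
\[\kappa_a=n-\omega_1-\omega_2.\]
By Lemma \ref{lem:width} we have $\omega(s)\leq n/2$, and $\kappa_a\geq1$ if $n\geq3$. The same lemma, applied to a circle $c$ with $m\geq2$ segments, gives
\begin{equation}\label{eq:kappa}
\sum_{s}\bigl(n-2\omega(s)\bigr)\geq \kappa_a m,
\end{equation}
where $s$ runs over the segments of $c$. If equality holds and $\omega_2>0$, then $\omega(s)>0$ for all $s$. If equality holds and $\omega_2=0$, then $\omega(s)>0$ for exactly half of the segments.

\begin{lem}\label{lem:hex}
If $n\geq 4$ and some face is a hexagon, then $\kappa_a\geq2$.
\end{lem}

\begin{proof}
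Suppose that $\kappa_a=1$. Then $b$ consists of two one-sided bands and one more segment $s$. We use Lemma \ref{lem:parity} to show that every face has an even number of $b$-sides. If $n$ is even, then all segments are one-sided, and we are done.

If $n$ is odd, then $s$ is two-sided and $\omega_1=\omega_2\geq2$. The two sides of $a$ carry equally many returning segments. Hence $s$ is passing, and the two bands are either both passing or both returning. In the first case all segments are passing. In the second case each segment is either one-sided or passing, but not both. The claim follows in both cases.
\end{proof}

\begin{lem}\label{lem:block}
Let $R$ be a passing one-sided band of $b$ of width $n/2$. Suppose that $c$ has $m\geq2$ segments, exactly half of which are parallel to $R$. Then all but at most one of the circles $t_a^k(c)$, $k\in\mathbb Z$, satisfy $I(t_a^k(c),b)\geq mn/2$.
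\end{lem}

\begin{proof}
Fix an $a$-line $\alpha$. By Lemma \ref{lem:width}, the $b$-lines crossing $\alpha$ form consecutive blocks $B_j$, $j\in\mathbb Z$, of $n/2$ lines each. The lines of $B_j$ run along a lift of $R$ to an $a$-line $\alpha^j$, which lies above $\alpha$ for even $j$ and below it for odd $j$. Likewise, the lifts of $c$ crossing $\alpha$ form consecutive blocks $C_j$. We number them so that $C_j$ meets $\alpha^j$ for even $j$. Then there is an integer $\nu$ such that $C_j$ meets $\alpha^{j+2\nu}$ for all odd $j$. Each application of $t_a$ changes $\nu$ by one, in a fixed direction. So it suffices to show that $I(c,b)\geq mn/2$ if $\nu\neq0$. By symmetry, let $\nu>0$.

A line of $C_0$ meets $\alpha^0$. It lies between $C_{-1}$ and $C_1$, so below $\alpha$ it next meets an $a$-line strictly between $\alpha^{2\nu-1}$ and $\alpha^{2\nu+1}$. The lines of $B_{2\nu-1}$ separate this $a$-line from $\alpha^0$. Similarly, a line of $C_1$ meets $\alpha^{2\nu+1}$ and an $a$-line strictly between $\alpha^0$ and $\alpha^2$, and these are separated by the lines of $B_2$.

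Thus every lift of $c$ through $\alpha$ crosses $n/2$ $b$-lines which meet $\alpha$ but neither the preceding nor the following $a$-line along that lift. Different $a$-lines along a lift give different $b$-lines, and the estimate follows.
\end{proof}

\section{Two inequalities}\label{sec:ineq}
Fix a generic circle $c$ with $m=I(c,a)\geq1$ and an integer $k\neq 0$. A lift of $c$ crosses a sequence of $a$-lines $\alpha_i$, $i\in\mathbb Z$, and its stabilizer has a generator $g$ with $g\alpha_i=\alpha_{i+m}$. Let $P_i$ be the region between $\alpha_i$ and $\alpha_{i+1}$, and let $s_i$ be the corresponding segment of $c$.

Let $\tilde t$ be a lift of $t_a^k$, and put $g'=\tilde tg\tilde t^{-1}$. On $P_i$, away from the preimage of $N_a$, the map $\tilde t$ agrees with a deck transformation $u_i$, and $u_{i+m}=g'u_ig^{-1}$. The map $u_{i-1}^{-1}u_i$ translates $\alpha_i$ by $|k|n$ edges. We orient $\alpha_i$ in the direction of this translation. The twists along $\alpha_i$ and $\alpha_{i+1}$ have the same handedness exactly when $s_i$ is two-sided. So if a $b$-line meets both $\alpha_i$ and $\alpha_{i+1}$, then they cross it in the same direction exactly when $s_i$ is two-sided.

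For $q,q'\in\alpha_i$, let $q'-q$ denote the signed number of vertices between $q$ and $q'$, where an endpoint which is a vertex counts as one half.

\begin{lem}\label{lem:cocycle}
Let $q,q'\in\alpha_i$ and $p,p'\in\alpha_{i+1}$. Let $\gamma$ be a path from $q$ to $p$, and $\gamma'$ a path from $q'$ to $p'$. Suppose that these are either transverse paths crossing the $b$-lines $h$ and $h'$ times, or edge paths with $h$ and $h'$ $a$-edges. Then
\[|(p'-p)-(q'-q)|\leq h+h'+2\omega(s_i).\]
\end{lem}

\begin{proof}
Take all $b$-lines which meet $\alpha_i$ or $\alpha_{i+1}$. If $s_i$ is one-sided, discard the $\omega(s_i)$ lines which meet both. The orientations of $\alpha_i$ and $\alpha_{i+1}$ co-orient the remaining lines unambiguously. Let $\phi$ be a function on the plane which is locally constant off these lines, jumps by one across each of them, and takes the mean value on it. Then $|\phi(p)-\phi(q)|\leq h$ and $|\phi(p')-\phi(q')|\leq h'$. Moreover, $\phi(q')-\phi(q)$ differs from $q'-q$ by at most $\omega(s_i)$, and similarly for $p$ and $p'$.
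\end{proof}

The first inequality is a nonorientable form of the estimates in \cite[Expos\'e 4]{FLP} and \cite[Lemma 4.2]{Ivanov}.

\begin{prop}\label{prop:I}
For every generic circle $c$ and every $k\neq0$,
\[I(c,b)+I(t_a^k(c),b)\geq\sum_s\bigl(|k|n-2\omega(s)\bigr),\]
where $s$ runs over the segments of $c$.
\end{prop}

\begin{proof}
We may assume that $m\geq1$. Perturb $c$ and $t_a^k(c)$ so that they are transverse to $b$ and miss $a\cap b$. Let $p_i=q_i$ be the point where the lift of $c$ meets $\alpha_i$. Let $z_i$ be the point where the $g'$-invariant lift of $t_a^k(c)$ meets $\tilde t\alpha_i$. Put $p_i'=u_{i-1}^{-1}z_i$ and $q_i'=u_i^{-1}z_i$. Then $p_i'-q_i'=|k|n$, and the sequence $q_i'-q_i$ has period $m$. Hence the numbers
\begin{equation}\label{eq:D}
D_i=(p_{i+1}'-p_{i+1})-(q_i'-q_i)
\end{equation}
satisfy $D_0+\dots+D_{m-1}=|k|nm$. Now apply Lemma \ref{lem:cocycle} to the arc of the first lift in $P_i$ and the image under $u_i^{-1}$ of the arc of the second lift in $u_iP_i$, and sum over $i$.
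\end{proof}

In particular, $\gen{t_a}$ acts freely on the generic circles which meet $a$.

\begin{cor}\label{cor:orbit}
Let $n\geq3$ and $m=I(c,a)\geq1$. Then at most two circles in the $\gen{t_a}$-orbit of $c$ meet $b$ in at most $m$ points. If there are two, they differ by $t_a^{\pm1}$.
\end{cor}

\begin{proof}
For $|k|\geq2$, each term in Proposition \ref{prop:I} is at least $n>2$.
\end{proof}

Wide bands make Proposition \ref{prop:I} weak, so we need a second invariant. Let $g$ be a deck transformation representing a generic circle $c$, and let $x$ be a vertex. Define
\[J(c,b)=\lim_{r\to\infty}\frac1r\,\bigl(\text{least number of $a$-edges in an edge path from $x$ to $g^rx$}\bigr).\]
The limit exists by subadditivity and does not depend on $x$. Define $J(c,a)$ in the same way by counting $b$-edges.

If $m\geq1$, let $j_i$ be the least number of $b$-edges in an edge path from $\alpha_i$ to $\alpha_{i+1}$. Since the $\alpha_i$ separate the plane, $J(c,a)=j_0+\dots+j_{m-1}$. It follows that $J(t_a(c),a)=J(c,a)$. It also follows that $J(c,a)=m$ if $m\geq 1$ and every segment of $c$ is parallel to a band of $b$.

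If $\omega(s)>0$, let $\eta(s)\in\{0,1,2\}$ be the number of outer sides of the corresponding band of $b$ which lie on hexagons. Put
\[\lambda(s)=\begin{cases}
2\omega(s)+\eta(s)&\text{if $s$ is parallel to a one-sided band of $b$,}\\
2&\text{if $s$ is parallel to a two-sided band of $b$,}\\
\lambda_0&\text{otherwise.}
\end{cases}\]
Here $\lambda_0=2$ if there are no disk faces other than squares, $\lambda_0=3$ if there are disk faces and all of them are decagons, and $\lambda_0=4$ in all other cases.

\begin{prop}\label{prop:J}
For every generic circle $c$ and every $k\neq0$,
\[J(c,b)+J(t_a^k(c),b)-2J(c,a)\geq\sum_s\bigl(|k|n-\lambda(s)\bigr),\]
where $s$ runs over the segments of $c$.
\end{prop}

\begin{proof}
Call an edge path \emph{taut} if it has the least number of $a$-edges among the paths with the same ends, and is shortest among these. A taut path meets every $a$-line in a connected set. Indeed, a path between two vertices at distance $d$ along an $a$-line meets $d+1$ different $b$-lines, so it contains at least $d$ $a$-edges.

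If $m=0$, then $g$ preserves a region $P$. A taut path between vertices of $P$ stays in $P$, so it has an $a$-edge between any two $b$-edges. Thus $J(c,b)\geq J(c,a)$, which is the assertion in this case.

\emph{Reduction to one region.}
Let $m\geq 1$, let $x$ be a vertex of $\alpha_0$, and put $y=g^rx$. A taut path from $x$ to $y$ runs along each $\alpha_i$, $0\leq i\leq rm$, from a vertex $p_i$ to a vertex $q_i$. It joins $q_i$ to $p_{i+1}$ by a path $\gamma_i$ in $P_i$, with $h_i$ $a$-edges.

Take also a taut path from $u_{-1}x$ to $(g')^ru_{-1}x=u_{rm-1}y$. Its corresponding piece in $u_iP_i$, moved by $u_i^{-1}$, is a path $\gamma_i'$ in $P_i$ from a vertex $q_i'$ to a vertex $p_{i+1}'$, with $h_i'$ $a$-edges. Put $p_0'=p_0=x$. For $i<rm$, the two taut paths together have
\[|q_i-p_i|+\bigl|(q_i'-p_i')+|k|n\bigr|\geq |k|n+(q_i'-q_i)-(p_i'-p_i)\]
edges on $\alpha_i$ and $\tilde t\alpha_i$, respectively. For $i=rm$ they have at least $-(p_{rm}'-p_{rm})$ such edges. With $D_i$ as in \eqref{eq:D}, their total number of $a$-edges is therefore at least
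\[\sum_{i=0}^{rm-1}\bigl(|k|n+h_i+h_i'-D_i\bigr).\]
Dividing by $r$ and passing to the limit, we see that it suffices to prove
\begin{equation}\label{eq:local}
h_i+h_i'\geq |D_i|+2j_i-\lambda(s_i).
\end{equation}
If $s_i$ is parallel to a two-sided band, this is Lemma \ref{lem:cocycle}. In the other cases we drop the indices, so that $\gamma,\gamma'$ join $q,q'\in\alpha_i$ to $p,p'\in\alpha_{i+1}$. Put $d=|q'-q|$ and $d'=|p'-p|$. We prove \eqref{eq:local} with $|D_i|$ replaced by its upper bound $d+d'$.

\emph{Counting vertices.}
Let $\ell,\ell'\geq j$ be the numbers of $b$-edges in $\gamma,\gamma'$. The $b$-edges of $\gamma$ alternate with $\ell-1$ nontrivial \emph{runs} along boundary lines of $P$ other than $\alpha_i,\alpha_{i+1}$. So $h$ equals $\ell-1$ plus the number of interior vertices of these runs, and similarly for $h'$.

Let $v\in\alpha_i$ be a vertex strictly between $q$ and $q'$. The $b$-edge of $P$ at $v$ separates $q$ from $q'$, and it is used by neither $\gamma$ nor $\gamma'$. Hence its other end lies on the path formed by $\gamma$, $[p,p']$ and $\gamma'$. That end is either an interior vertex of a run, or a vertex of $\alpha_{i+1}$ strictly between $p$ and $p'$. Let $\mu$ be the number of vertices $v$ for which the second case occurs. The same argument applies to the vertices between $p$ and $p'$. Different $b$-edges of $P$ have different ends, so
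\begin{equation}\label{eq:count}
h+h'\geq \ell+\ell'-2+\max(d-1,0)+\max(d'-1,0)-2\mu.
\end{equation}

\emph{The segment is parallel to a one-sided band.}
Here $j=1$, and we need $h+h'\geq d+d'+2-2\omega-\eta$. If $\ell>1$, then $\gamma$ lies on one side of the lifted band. If $\ell=2$, then three boundary lines of $P$ are pairwise joined by $b$-edges, and the innermost of these edges bound a hexagon on that side of the band. There are four cases.
\begin{itemize}
\item If $\ell=\ell'=1$, then $d=d'\leq\omega-1$.
\item If exactly one of $\ell,\ell'$ equals $1$, then $\mu\leq\omega-1$ and $\ell+\ell'\geq4-\eta$.
\item If $\ell,\ell'>1$ and the paths are on the same side of the band, then $\mu=0$.
\item If $\ell,\ell'>1$ and they are on opposite sides, then $\mu=\omega$ and $\ell+\ell'\geq 6-\eta$.
\end{itemize}
The required inequality is immediate in the first case, and follows from \eqref{eq:count} in the others.

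\emph{The segment is parallel to no band.}
Here $j\geq2$ and $\mu=0$, so \eqref{eq:count} gives $h+h'\geq d+d'+2j-4$. This settles the case $\lambda_0=4$.

Let $\lambda_0=2$. The boundary lines of $P$ and the lifted bands between them form a tree, because a shortest cycle would enclose a disk face which is not a square. So $\gamma$ and $\gamma'$ use the same bands. If $q\neq q'$, then their first runs lie on the same line and have the same direction. Hence one of these runs contains the initial vertex of the other in its interior. This vertex was not counted in \eqref{eq:count}, so $\max(d-1,0)$ can be replaced by $d$. The same holds for $d'$, and we get $h+h'\geq d+d'+2j-2$.

Let $\lambda_0=3$. By \eqref{eq:count}, we may assume that $\ell=\ell'=j$ and $q\neq q'$. Let $\alpha$ be the first $a$-line after $\alpha_i$ met by both paths. Since both paths use the least possible number of $b$-edges, they reach $\alpha$ after the same number $j'$ of them. Together with arcs of $\alpha_i$ and $\alpha$, they bound a compact disk in $P$ with $4j'$ corners. This disk is not a decagon, so some $b$-edge cuts through it. If that edge had an end on $\alpha_i$ or $\alpha$, then by minimality it would join the same two lines as an edge of $\gamma$ or $\gamma'$, and there would be a square. So its ends are interior vertices of runs, and they were not counted in \eqref{eq:count}. This completes the proof.
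\end{proof}

\section{Periodic circles}\label{sec:per}
Let $f$ be a word which is not conjugate to a power of $t_a$ or $t_b$. After a conjugation,
\[f=t_{e_L}^{k_L}\cdots t_{e_2}^{k_2}t_{e_1}^{k_1},\]
where $L\geq2$ is even, all $k_i$ are nonzero, and the $e_i$ are alternately $a$ and $b$. Extend $e_i$ and $k_i$ to all $i\in\mathbb Z$ with period $L$.

Suppose that $f$ is not pseudo-Anosov on $F$. Then there is a periodic sequence of generic circles with $c_i=t_{e_i}^{k_i}(c_{i-1})$. Put
\[x_i=I(c_{i-1},e_i)=I(c_i,e_i),\quad y_i=J(c_{i-1},e_i)=J(c_i,e_i),\quad M=\max_i x_i.\]
The \emph{segments of step $i$} are the $x_i$ segments into which $e_i$ cuts $c_{i-1}$. Summing over them, Propositions \ref{prop:I} and \ref{prop:J} give
\begin{align}
x_{i-1}+x_{i+1}&\geq\sum_s\bigl(|k_i|n-2\omega(s)\bigr),\label{eq:x}\\
y_{i-1}-2y_i+y_{i+1}&\geq\sum_s\bigl(|k_i|n-\lambda(s)\bigr).\label{eq:y}
\end{align}
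The left-hand sides of \eqref{eq:y} add up to zero over a period. So if all terms $|k_i|n-\lambda(s)$ are nonnegative, then all of them vanish.

We call step $i$ \emph{active} if $x_i>0$, and we then call $\{c_{i-1},c_i\}$ an \emph{$e_i$-pair}. Since $a$ and $b$ fill $F$, at least one of any two consecutive steps is active. A band of $b$ is \emph{used} if it is parallel to a segment of some step with $e_i=a$. Used bands of $a$ are defined symmetrically.

We will need the following observation. Circles whose $m\geq1$ segments lie in prescribed parallelism classes, with prescribed multiplicities, can be made to agree outside $N_a$. The ways of joining the endpoints across $N_a$ are indexed by $\mathbb Z$, and $t_a$ shifts the index by $m$. Hence \emph{such circles form at most $m$ orbits of $\gen{t_a}$}.

\section{The case of $I(a,b)\geq4$}\label{sec:4}

\begin{prop}\label{prop:4}
Let $n\geq4$, and let $(c_i)$ be a periodic sequence as in Section \ref{sec:per}. Then one of the following holds.
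\begin{enumerate}
\item[(A)] $M=1$, the $c_i$ are one-sided, $|k_i|=1$ at every active step, and there is at most one $a$-pair and at most one $b$-pair.
\item[(B)] $F$ is a twice-punctured Klein bottle, and for all $i$ we have $x_i=M\leq2$, $|k_i|=1$, $c_{i+4}=c_i$ and $k_{i+4}=k_i$.
\end{enumerate}
\end{prop}

\begin{proof}
By Corollary \ref{cor:orbit}, if $x_i=M$, then $|k_i|=1$ and the pair $\{c_{i-1},c_i\}$ is determined by the $\gen{t_{e_i}}$-orbit which contains it.

If there are no hexagons, then all terms in \eqref{eq:y} are nonnegative, so they vanish. This gives the following.
\begin{itemize}
\item[($\dagger$)] If there are no hexagons, then for every segment $s$ of every step, either $\omega(s)=n/2$, or $s$ is parallel to no band and $n=\lambda_0=4$.
\end{itemize}
Recall from Lemma \ref{lem:width} that each of $a,b$ has at most one one-sided band of width $n/2$.

We first show that either (A) or the following condition holds.
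\begin{itemize}
\item[($*$)] $\kappa_a=\kappa_b=2$, and each of $a,b$ has at least two used bands. At every step $x_i=M$, all segments have $\omega(s)>0$, and $\sum_s(n-2\omega(s))=2M$.
\end{itemize}

\emph{The case $M=1$.}
By \eqref{eq:x}, the segment of an active step has $\omega(s)\geq n/2-1>0$. In particular, the $c_i$ are one-sided. A used band determines an orbit, and hence a pair. So (A) holds if each of $a,b$ has at most one used band.

Suppose that $b$, say, has at least two. By ($\dagger$) there is a hexagon, so $\kappa_a\geq2$ by Lemma \ref{lem:hex}. It follows that all used bands of $b$ have width $n/2-1$ and that $\kappa_a=2$. By \eqref{eq:x}, both neighbors of an active step with $e_i=a$ are active. Thus every member of an $a$-pair belongs to a $b$-pair. Since there are at least two $a$-pairs, there are at least two $b$-pairs, and so $a$ has at least two used bands. The same argument now applies with $a$ and $b$ exchanged. Hence all steps are active and ($*$) holds.

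\emph{The case $M\geq2$, without hexagons.}
Let $x_i=M$, and let $r$ be the number of segments of step $i$ with $\omega(s)=n/2$. By Lemma \ref{lem:width} we have $r\leq M/2$, so ($\dagger$) gives $n=\lambda_0=4$. By \eqref{eq:x},
\[2M\geq x_{i-1}+x_{i+1}\geq4(M-r)\geq 2M.\]
By induction, $x_i=M$ and $r=M/2$ at every step. In particular, each of $a,b$ has a one-sided band of width $2$. If one of these bands is passing, then Lemma \ref{lem:block} yields some $x_i\geq 2M$, which is absurd. So both are returning. Then all segments of $a$ and $b$ are returning, and both circles separate $F$. They divide the faces into four groups, each of which has exactly one corner at each of the four points of $a\cap b$. So no face has more than four corners, contrary to $\lambda_0=4$. Thus this case does not occur.

\emph{The case $M\geq2$, with a hexagon.}
By Lemma \ref{lem:hex} we have $\kappa_a,\kappa_b\geq2$. Start at a step with $x_i=M$ and apply \eqref{eq:x} and \eqref{eq:kappa} inductively. We find that $\kappa_a=\kappa_b=2$, that all $x_i$ equal $M$, and that equality holds in \eqref{eq:kappa} at every step.

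Suppose that $b$, say, has only one one-sided band. Its width is $n-2\leq n/2$, so $n=4$, and half of the segments of each step with $e_i=a$ are parallel to it. By Lemma \ref{lem:block} this band is returning. It therefore occupies one side of $a$ and joins opposite points of $a\cap b$. By Lemma \ref{lem:parity}, there is no hexagon on that side. The other two segments are two-sided and returning, and they join adjacent points because $b$ is connected. They cut off two faces with two corners each, which leaves only four corners on their side of $a$. So there is no hexagon at all, a contradiction.

Hence $\omega_2>0$ for both $a$ and $b$, and equality in \eqref{eq:kappa} means that all segments have $\omega(s)>0$. By Lemma \ref{lem:width}, at least two bands are used at each step. Thus ($*$) holds.

It remains to deduce (B) from ($*$).

\emph{Counting hexagons.}
By ($*$) we have $y_i=M$ for all $i$, and \eqref{eq:y} becomes $0\geq2M-\sum_s\eta(s)$. Hence both outer sides of every used band lie on hexagons.

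Since $\kappa_a=2$, the circle $b$ has at most four bands, and so at most eight outer sides. Thus there are at most two hexagons. By Lemma \ref{lem:parity}, each of them has at most two one-sided $b$-sides. It follows that there are exactly two hexagons, that $b$ has exactly two used bands, and that each hexagon has a two-sided $b$-side. Lemma \ref{lem:width} now shows that $M\leq2$, and that for $M=2$ each step has one segment parallel to each of the two bands. By ($*$), the two used bands have total width $n-2$. The same conclusions hold for $a$.

\emph{The period.}
By the observation at the end of Section \ref{sec:per}, the $c_i$ lie in at most two orbits of $\gen{t_a}$. So there are at most two $a$-pairs, and they are disjoint. The same holds for $b$-pairs. The pairs define two fixed-point-free involutions of a set with at most four elements, and such involutions commute. Hence $c_{i+4}=c_i$. Since the twists act freely on these circles, $k_{i+4}=k_i$.

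\emph{The surface.}
Let $\overline F$ be obtained from $F$ by filling in the punctures. A face with $2k$ corners contributes $1-k/2$ to $\chi(\overline F)$. The faces other than squares and hexagons have $0$ or $2$ $b$-sides in total, so they are punctured. If there are two such faces, then $\chi(\overline F)=0$, and $F$ is a twice-punctured Klein bottle.

Otherwise $\overline F$ is the closed nonorientable surface of genus $3$, cut by $a\cup b$ into quadrilaterals and two hexagons. So $a$ and $b$ are in minimal position in $\overline F$ and fill it. If $a$ separated $\overline F$, then both hexagons would lie on the same side, because the Euler characteristic of each side is an integer. That side would contain at least $n-1>n/2$ segments of $b$, which is impossible. Thus $a$ is nonseparating, and so is $b$.

Up to isotopy, $\overline F$ contains a unique circle whose complement is a one-holed torus \cite{Scharlemann,GM}. By the classification of surfaces, all nonseparating two-sided circles in $\overline F$ are equivalent under homeomorphisms, so each of them can be isotoped off this circle. This contradicts the fact that $a$ and $b$ fill $\overline F$.
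\end{proof}

\section{The case of $I(a,b)=3$}\label{sec:3}

\begin{prop}\label{prop:3}
If $n=3$, then every word $f$ which is not conjugate to a power of $t_a$ or $t_b$ is pseudo-Anosov on $F$.
\end{prop}

\begin{proof}
By \cite[Proposition 11.1]{Stukow}, a disk face has $10$ or $12$ corners. There are $12$ corners in all, so there is at most one disk face. One-sided bands have width $1$, and so $\lambda(s)=2$ whenever $s$ is parallel to a band.

Suppose that $(c_i)$ is a periodic sequence for $f$. If there is no disk face, then all terms in \eqref{eq:y} are positive, which is impossible. If the disk face is a decagon, then all terms are nonnegative, so they vanish. Hence no segment of any step is parallel to a band. Then \eqref{eq:x} gives $x_{i-1}+x_{i+1}\geq3x_i$, which fails when $x_i=M$.

Finally, suppose that the only face is a disk with $12$ corners. Let $F^\circ$ be obtained from $F$ by puncturing its center. By the previous paragraph, $f$ is pseudo-Anosov on $F^\circ$. We use a symmetry to fill the puncture in.

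Two segments of $b$ are one-sided. Let $A$ be their common endpoint, and let $B,C$ be the endpoints of the third segment. This segment is passing, for otherwise it would cut off a face with two corners. So $b$ crosses $a$ in the same direction at $B$ and at $C$. Consequently, the half-turn of $N_a$ about $A$ which exchanges $B$ and $C$ extends to an involution $\iota$ of $N_{a\cup b}$. It exchanges the one-sided segments and reverses the third one. It preserves the annuli $N_a$ and $N_b$ with their orientations, so it commutes with $t_a$ and $t_b$ up to isotopy. It has no fixed points on $\partial N_{a\cup b}$, so it extends to a half-turn of the face.

Pass to the orientation double cover of $F^\circ$. The orientation-preserving lift $\tilde\iota$ has order two, fixes both punctures, and commutes with the pseudo-Anosov lift $\tilde f$. Therefore it fixes the Teichm\"uller axis of $\tilde f$ pointwise, and it is represented by a nontrivial conformal automorphism preserving the invariant foliations (see \cite[Chapters 13 and 14]{FM}). Such an automorphism cannot fix a prong, so each puncture has at least two prongs. Hence $\tilde f$ remains pseudo-Anosov when the punctures are filled in, and no positive power of $f$ fixes a generic circle in $F$.
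\end{proof}

\section{The case of $I(a,b)=2$}\label{sec:2}
Here we reduce the problem to point-pushing maps and argue as in Kra's theorem \cite{Kra}.

\begin{prop}\label{prop:2}
If $n=2$, then a word $f$ fails to be pseudo-Anosov on $F$ if and only if it is conjugate into $\gen{t_a,t_b^{-1}t_at_b}$ or into $\gen{t_b,t_a^{-1}t_bt_a}$.
\end{prop}

\begin{proof}
By \cite[Proposition 12.1]{Stukow} and its proof, $F$ is a twice-punctured Klein bottle without disk faces. Both segments of $b$ are one-sided. So in the orientation double cover, each lift of $a$ meets each lift of $b$ once. We identify this cover with the torus $T=\mathbb R^2/(2\mathbb Z)^2$ punctured at the four integer points, in such a way that $a$ and $b$ lift to the horizontal and vertical circles at half-integer levels. The twist $t_a$ lifts to a product of two twists of opposite handedness, which slides one row of punctures through a full turn. Similarly, the lift of $t_b$ slides one column.

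Consider the circle which follows the column of $(0,0)$, passing to the right of $(0,0)$ and to the left of $(0,1)$. It is disjoint from the lifts of $b$. Sliding the row of $(0,1)$ two units to the right carries it to a circle which follows the next column, and is again disjoint from the lifts of $b$. So no element of $\gen{t_b,t_a^{-1}t_bt_a}$ is pseudo-Anosov. The other subgroup is treated symmetrically.

Conversely, let a positive power of $f$ fix a generic circle $c$. If $c$ bounds a twice-punctured disk, then its other side is a one-holed Klein bottle. This contains a unique nonseparating two-sided circle \cite{Scharlemann}, and we replace $c$ by that circle. So we may assume that a component $\tilde c$ of the preimage of $c$ is essential in the closed torus $T$. The covering involution acts on $H_1(T)$ as $\pm\operatorname{diag}(1,-1)$, and $\tilde c$ is equal to or disjoint from its image. Hence the homology class of $\tilde c$ is horizontal or vertical. Suppose that it is horizontal.

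Forget all punctures except $p=(0,0)$ and $q=(1,1)$. The lifts of $t_a$ and $t_b$ become the pushes of $p$ along a horizontal loop $\xi$ and a vertical loop $\zeta$. These loops freely generate $\pi=\pi_1(T\setminus\{q\},p)$. For suitable orientations of the loops, the lift of $f$ acts on $\pi$ as conjugation by $f(\xi,\zeta)$.

A power of this element normalizes $\Pi=\pi_1(T\setminus(\{q\}\cup\tilde c),p)$, which is conjugate to $\gen{\xi,\zeta^{-1}\xi\zeta}$. The group $\Pi$ is a vertex stabilizer of the Bass--Serre tree dual to $\tilde c$. It fixes no other vertex, because the edge stabilizers are cyclic. So a power of $f(\xi,\zeta)$ fixes a vertex, and hence so does $f(\xi,\zeta)$. Thus $f$ is conjugate into $\gen{t_a,t_b^{-1}t_at_b}$. The vertical case gives the other subgroup.
\end{proof}

\section{Pseudo-Anosov products of two twists}\label{sec:main}
Recall that $(X,Y)$ denotes one of the pairs $(t_a^{\pm1},t_b^{\pm1})$, $(t_b^{\pm1},t_a^{\pm1})$, and that $H_1,H_2,H_3$ are defined by \eqref{eq:H}. Write $e_X,e_Y\in\{a,b\}$ for the circles of the twists $X$ and $Y$.

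\begin{tw}\label{tw:main}
Let $a,b$ be generic two-sided circles in $N$ with $I(a,b)\geq2$, and suppose that the subsurface $F$ filled by them is nonorientable. Then every word in $t_a,t_b$ is pseudo-Anosov on $F$, unless it is conjugate into $H_1$, $H_2$ or $H_3$ for some choice of $(X,Y)$.

More precisely, let $f$ be a word which is not conjugate to a power of $t_a$ or $t_b$.
\begin{enumerate}
\item If $I(a,b)=2$, then $f$ fails to be pseudo-Anosov if and only if it is conjugate into $H_1$ for some $(X,Y)$.
\item If $I(a,b)=3$, then $f$ is pseudo-Anosov.
\item If $I(a,b)\geq4$, then $f$ fails to be pseudo-Anosov if and only if one of the following holds. In \textup{(E1)--(E3)}, $(X,Y)$ is any of the above pairs and $c$ is a one-sided circle in $F$ with $I(c,a),I(c,b)\leq1$.
\begin{itemize}
\item[(E1)] $I(c,e_Y)=I(X(c),e_Y)=0$, and $f$ is conjugate into $H_1$.
\item[(E2)] $I(X(c),e_Y)=I(Y(c),e_X)=0$, and $f$ is conjugate into $H_2$.
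\item[(E3)] $X(c)=Y(c)$, and $f$ is conjugate into $H_3$.
\item[(E4)] $F$ is a twice-punctured Klein bottle, and $f^2$ is conjugate to a power of a word $t_a^{\pm1}t_b^{\pm1}t_a^{\pm1}t_b^{\pm1}$ which fixes a generic circle $c$ with $I(c,a),I(c,b)\leq2$.
\end{itemize}
\end{enumerate}
Each of \textup{(E1)--(E3)} occurs for filling pairs on closed surfaces with arbitrarily large $I(a,b)$.
\end{tw}

\begin{proof}
Parts (1) and (2) are Propositions \ref{prop:2} and \ref{prop:3}, and the last sentence is Examples \ref{ex:1}--\ref{ex:3}. In each of (E1)--(E4), a conjugate of $f^2$ fixes $c$, so $f$ is not pseudo-Anosov. Conversely, let $n\geq4$, suppose that $f$ is not pseudo-Anosov, and apply Proposition \ref{prop:4}.

In case (B), condition (E4) holds. If $k_{i+2}=k_i$ for all $i$, then $f$ is conjugate into $H_3$. Otherwise the exponents of one of the twists alternate between $1$ and $-1$. Then $4$ divides $L$, and $f$ is conjugate into $H_1$.

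In case (A), every $c_i$ belongs to a pair. A circle $c_i$ outside the $a$-pair is disjoint from $a$, and one outside the $b$-pair is disjoint from $b$. If both pairs exist, then they intersect, since the sequence passes from one to the other. Below we list the syllables $t_{e_i}^{k_i}$ in the order in which they act, writing $*$ for arbitrary nonzero exponents.

If there is only one pair, write it as $\{c,X(c)\}$. The syllables then repeat the pattern $X,Y^*,X^{-1},Y^*$.

If there are two pairs with exactly one common element, write them as $\{c,X(c)\}$ and $\{c,Y(c)\}$. The syllables then repeat the pattern $X,Y^*,X^{-1},Y,X^*,Y^{-1}$.

In both cases $L$ is a multiple of the length of the pattern, since otherwise a shift by a multiple of $L$ would take $X$ to $X^{-1}$. So we get (E1) and (E2), respectively.

Finally, if the two pairs coincide, write them as $\{c,X(c)\}=\{c,Y(c)\}$. The syllables are then alternately $X$ and $Y^{-1}$, and we get (E3).

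Since powers of $t_a$ and $t_b$ lie in subgroups of type $H_1$, the first assertion follows too.
\end{proof}

\begin{cor}\label{cor:pa}
Under the assumptions of Theorem \ref{tw:main}, the following words are pseudo-Anosov on $F$:
\begin{enumerate}
\item $t_a^kt_b^l$, whenever $|kl|\geq2$;
\item every cyclically reduced word in which two consecutive syllables have exponents of absolute value at least $2$;
\item every word not conjugate to a power of $t_a$ or $t_b$, provided that both $a$ and $b$ separate $F$ and that $F$ is not a twice-punctured Klein bottle.
\end{enumerate}
\end{cor}

\begin{proof}
The cyclically reduced forms of the elements of $H_1,H_2,H_3$ are either powers of one twist or follow the patterns listed in the proof above. This gives (1) and (2). In (E1)--(E3), the circle $c$ meets $a$ or $b$ exactly once, which gives (3).
\end{proof}

Example \ref{ex:3} shows that the bound in (1) is sharp. We finish by recovering the main result of \cite{Stukow}.

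\begin{cor}[Stukow]
If $a,b$ are generic two-sided circles in $N$ with $I(a,b)\geq2$, then $t_a$ and $t_b$ generate a free subgroup of $\mathcal M(N)$ of rank $2$.
\end{cor}

\begin{proof}
Suppose that a nontrivial word $w$ is trivial in $\mathcal M(N)$. After a conjugation, $w$ begins and ends with a power of $t_a$. Put $u=t_b^2t_a^2t_b^2$. The word $f=wuwu^{-1}$ is trivial in $\mathcal M(N)$, so $f(a)$ is isotopic to $a$ in $N$. Since $F$ is incompressible and $a$ is not peripheral in it, these circles are isotopic in $F$. But $f$ is pseudo-Anosov on $F$, by Corollary \ref{cor:pa} if $F$ is nonorientable and by Theorem \ref{tw:or} if it is orientable. This is a contradiction.
\end{proof}

\end{document}
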